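\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\law}{\operatorname{law}}

\begin{document}
\title{Corrected heavy-traffic approximations for many-server queues\\ with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary $GI/GI/s$ queue in extreme heavy traffic, where $s\to\infty$ and the load is $1-\gamma/s^\alpha$ with $\alpha>1/2$. We prove that the mean queue length is $\sigma^2s^\alpha/(2\gamma)-\kappa\sqrt s+o(\sqrt s)$, and that the same constant $\kappa$ corrects the exponential approximation of the waiting time. We also find the limit law of the number of idle servers, and prove that the probability of no delay is asymptotic to a positive constant times $\gamma s^{1/2-\alpha}$. This determines the slope at zero of the Halfin--Whitt delay function, which Goldberg asked about. The results hold when all moments are finite and the service distribution is spread out, which includes phase-type, Gamma and lognormal service. In place of Pollaczek's formula we use an identity that reduces the steady state to the first busy period of one tagged server.
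\end{abstract}

\section{Introduction}
A service system with many servers can run close to full utilization and still keep waiting times short. To size such a system one needs to know how its performance depends on the spare capacity. Janssen, van Leeuwaarden and Mathijsen \cite{JLM} proposed to study this through the family of regimes
\begin{equation}\label{family}
1-\rho=\gamma/s^{\alpha},\qquad s\to\infty,
\end{equation}
where $s$ is the capacity and $\rho$ the load. The value $\alpha=1/2$ is the square-root rule of Halfin and Whitt \cite{HW}, and the range $\alpha>1/2$ is called extreme heavy traffic.

The model in \cite{JLM} is a bulk service queue, to which Pollaczek's contour integral applies. With Poisson demand it describes the $M/D/s$ queue, and for $1/2<\alpha<1$ the stationary queue length $Q$, with mean $\mu_Q$, satisfies
\begin{equation}\label{bulk}
\mu_Q=\frac{s^\alpha}{2\gamma}+\frac{\zeta(1/2)}{\sqrt{2\pi}}\sqrt s+o(\sqrt s),\qquad
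\PP(Q=0)\sim\sqrt2\,\gamma s^{1/2-\alpha}.
\end{equation}
For multi-server queues with general service times no such integral is available. In \cite{JLM} the order $s^\alpha$ is observed numerically for these queues, and the problem of finding precise approximations is left open.

In this paper we obtain the counterpart of \eqref{bulk} for the $GI/GI/s$ queue and every $\alpha>1/2$. Let $W$ be the stationary waiting time, and let $\sigma^2$ be the sum of the squared coefficients of variation of the interarrival and service times. We prove that
\begin{equation}\label{intro}
\mu_Q=\frac{\sigma^2s^\alpha}{2\gamma}-\kappa\sqrt s+o(\sqrt s),\qquad
\PP(W=0)\sim\ell(0)\,\gamma s^{1/2-\alpha}.
\end{equation}
The constants $\kappa$ and $\ell(0)\in(0,\infty)$ do not depend on $\alpha$ or $\gamma$. They come from a first-passage problem for a process driven by Gaussian noise, just as the constants in \eqref{bulk} come from the overshoot of the Gaussian random walk. They involve the full service distribution, and we have no closed form for them in general. We also show that $\kappa$ corrects the whole waiting time distribution, which is a many-server version of Siegmund's corrected diffusion approximation \cite{Siegmund}.

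Both constants are decided at the times when some server is idle. These times are rare, and the state of the system at such a time has dimension $s$. We avoid conditioning on them. There is an explicit product measure that fails to be stationary only by, in essence, one misplaced job. The error that this causes is carried by a single server and disappears when that server first becomes idle. The stationary problem thus turns into a transient one with an explicit initial state.

We assume that the interarrival and service times have finite moments of all orders, and that the service distribution is spread out. Lattice service times, including those behind \eqref{bulk}, and power-law tails are not covered.

\medskip\noindent{\bf Connections to the literature.}
For fixed $s$, the exponential heavy-traffic limit is due to K\"ollerstr\"om \cite{Koll}. Upper bounds of order $1/(1-\rho)$, uniform in $s$, were proved by Li and Goldberg \cite{LG}, and with small constants for a light-tailed class by Hong \cite{Hong}. They give $\mu_Q=O(s^\alpha)$, but do not identify a second term. Finer results are known for deterministic service \cite{JLM,JLZ} and for exponential service \cite{JHM}.

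For $\alpha=1/2$ and general service times, Reed \cite{Reed} found the transient limit, Gamarnik and Goldberg \cite{GG} proved tightness of the steady state, and Aghajani and Ramanan \cite{AR} proved its convergence. The work closest to ours is that of Goldberg \cite{Goldberg}. He noted that in the solvable cases the limiting probability of no delay, divided by $\gamma$, has a finite positive limit as $\gamma\downarrow0$, and asked to what extent this holds in general (Observation 1(ii) and Question 1 there). He proved that the lower limit is positive. Corollary \ref{cor} shows that, under our assumptions, the limit exists and equals $\ell(0)$.

Several ingredients of the proof have earlier origins. The exponential tilting in our product measure is the one behind the tail asymptotics in \cite{Takahashi,SS}. Following a small perturbation along one server is the device of perturbation analysis \cite{FH}, and summing one-step defects is as in Stein's method \cite{BD}. The comparison with servers that never idle is in the spirit of \cite{GG}, and equation \eqref{Z} below is Reed's \cite{Reed}.

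\medskip\noindent{\bf Structure of the paper.}
In \S\ref{model} we describe the model and define the constants. In \S\ref{method} we develop the tagged-server method. It is applied to the mean congestion level in \S\ref{mean} (Theorem \ref{meanthm}). In \S\ref{more} we treat the waiting time distribution (Theorem \ref{distthm}), and the idle servers and the probability of no delay (Theorem \ref{idlethm}). Appendix \ref{app} proves the busy period estimates on which the method rests.

\section{Model description and heavy-traffic regime}\label{model}
Customers arrive at times $0=t_1<t_2<\cdots$ and are served in order of arrival by $s$ servers. Customer $k$ has service time $S_k$, and $A_k=t_{k+1}-t_k=U_k/\lambda$ with $\lambda=s\rho$. The $U_k$ and $S_k$ are independent copies of random variables $U$ and $S$ whose laws do not depend on $s$. We assume throughout:
\begin{quote}
$U$ and $S$ are positive, have mean one, and have finite moments of all orders. The distribution $F$ of $S$ is spread out, that is, some convolution power of $F$ has a nonzero absolutely continuous component.
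\end{quote}
Put $\sigma_U^2=\operatorname{Var}U$, $\sigma^2=\sigma_U^2+\operatorname{Var}S$ and $\bar F=1-F$. Let $F_e$ be the distribution with density $\bar F$, with tail $\bar F_e$ and mean $\mu_e=\E S^2/2$. Let $\cU=\sum_{j\ge0}F^{*j}$ be the renewal measure.

We let $s\to\infty$, possibly along a subsequence, in such a way that
\begin{equation}\label{regime}
\beta:=\sqrt s\,(1-\rho)\to0,\qquad 1-\rho\ge s^{-\alpha_0}\quad\text{for some fixed }\alpha_0\ge1 .
\end{equation}
This contains \eqref{family} for every $\alpha>1/2$. All estimates are for large $s$. Positive constants $c,C,C_q$ may depend on $\alpha_0$ and on the laws of $U$ and $S$, and may change from line to line. A quantity is \emph{negligible} if it is $O(s^{-q})$ for every $q$.

Let $V_k\in[0,\infty)^s$ be the vector of workloads found by customer $k$, and write $|v|=\sum_iv_i$. Customer $k$ joins a server $i_k$ with least workload, waits $W_k=\min_iV_{k,i}$, and
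\begin{equation}\label{KW}
V_{k+1}=(V_k+S_ke_{i_k}-A_k\one)^+ .
\end{equation}
On ordered vectors this map is monotone, and nonexpansive in the $\ell^1$ and $\ell^\infty$ norms. We identify laws that agree up to a permutation of the coordinates, and write $P$ for the transition kernel. From any initial state, $V_k$ converges in law to a stationary vector $V$ with law $\pi$, and $W=\min_iV_i$ has finite mean \cite{KW}. The mean number of waiting customers is $\mu_Q=\lambda\E W$.

Let $I(t)$ be the number of idle servers at time $t$. In the steady state, $J$ is the number of idle servers found by an arrival, so that $\{W=0\}=\{J\ge1\}$. The number $I$ of idle servers at an arbitrary time has the law given by $\E f(I)=\lambda\E\int_{t_1}^{t_2}f(I(t))\,dt$ with $V_1\sim\pi$. The net input is the random walk
\[
X_k=\sum_{j\le k}(S_j-sA_j),\qquad \E X_1=-d,\quad d=(1-\rho)/\rho .
\]

We now define the constants in \eqref{intro}. Take a standard Brownian motion $B$, a Brownian bridge $B^\circ$, and a Gaussian white noise $\mathcal W$ with intensity $du\,F(dx)$, all independent. Set
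\begin{align*}
\Xi(t)&=\sigma_UB(t)+\int_0^t\!\!\int(x-1)\,\mathcal W(du,dx),\\
Y(t)&=B^\circ(F_e(t))+\sigma_U\int_0^t\bar F(t-u)\,dB(u)
+\int_0^t\!\!\int\bigl(\one\{x>t-u\}-\bar F(t-u)\bigr)\mathcal W(du,dx).
\end{align*}
Then $\Xi$ is a Brownian motion with variance $\sigma^2$. Since $\E(Y(t)-Y(u))^2\le C|t-u|$, we may take $Y$ continuous. Let $Z=\Psi(Y)$ solve
\begin{equation}\label{Z}
Z(t)=Y(t)+\int_{[0,t]}Z(t-x)^+F(dx).
\end{equation}
Picard iteration gives a unique locally bounded solution for every locally bounded measurable $Y$. It also shows that $\Psi$ is monotone and that
\begin{equation}\label{Lip}
|\Psi(Y)(t)-\Psi(\tilde Y)(t)|\le\int_{[0,t]}|Y-\tilde Y|(t-x)\,\cU(dx).
\end{equation}

Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with law $F$, independent of the above. For $y>0$, let $\tau_y$ be the first of the times $y,\ y+\xi_1,\ y+\xi_1+\xi_2,\ldots$ at which $Z<0$. We shall see that $\tau_y<\infty$ almost surely. The function
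\[
w(y)=\frac{2\bar F_e(y)+(\sigma_U^2-1)\bar F(y)}{\sigma^2}
\]
has integral one over $(0,\infty)$. Define
\begin{equation}\label{kappa}
h(y)=-\E\,\Xi(\tau_y),\qquad \kappa=\int_0^\infty w(y)h(y)\,dy,\qquad
\Lambda(dx)=\int_0^\infty w(y)\,\PP(-Z(\tau_y)\in dx)\,dy .
\end{equation}
The function $\ell$ in \eqref{intro} will be the density of $\Lambda$.

\section{Tagged-server method}\label{method}

\subsection{An almost stationary product measure}
Let $A=U/\lambda$ and $S^*=\min(S,\sqrt s)$. Let $\theta>0$ solve
\[
m\,\E e^{-\theta sA}=1,\qquad m=\E e^{\theta S^*}.
\]
A Taylor expansion on $0\le\theta\le s^{-1/2}$ shows that this root exists and that
\begin{equation}\label{theta}
\theta=\frac{2(1-\rho)}{\sigma^2}+O((1-\rho)^2),\qquad m-1=\theta+O(\theta^2).
\end{equation}
Let $R_1,\ldots,R_s$ be independent, with distribution function $G$ and density
\[
g(x)=\frac{\theta}{m-1}\,\E\bigl[e^{\theta(S^*-x)};S^*>x\bigr],\qquad x>0 .
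\]
Since $\theta S^*\le1$, we have $g\le C\bar F$ and
\begin{equation}\label{gF}
|g(x)-\bar F(x)|\le C\theta\,\E[1+S;S>x]+\bar F(x)\one\{x\ge\sqrt s\}.
\end{equation}
Let $\cE$ be an independent exponential variable with mean one, and put
\[
p=\law\Bigl(\frac{\cE}{s\theta}\one+(0,R_2,\ldots,R_s)\Bigr).
\]
Let $A'$ have the conditional law of $A-\cE/(s\theta)$ given that this is nonnegative. The density of $sA'$ at $x>0$ is proportional to $\E[e^{-\theta(sA-x)};sA>x]$. Hence $sA'$ has bounded moments and $s\E A'\to(1+\sigma_U^2)/2$. With $A$, $A'$ and the $R_j$ independent, put
\[
v^0=((0,R_2,\ldots,R_s)-A'\one)^+,\qquad v^1=((R_1,\ldots,R_s)-A\one)^+ .
\]

\begin{lemma}\label{product}
Let $P^*$ be the kernel of \eqref{KW} with $S$ replaced by $S^*$. Then
\[
pP^*-p=(m-1)\bigl(\law(v^0)-\law(v^1)\bigr).
\]
\end{lemma}
\begin{proof}
A comparison of densities gives
\[
g(x)\,dx=\int_0^\infty\theta e^{-\theta u}\;\frac{m\,\delta_u-\law(u+S^*)}{m-1}\;du .
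\]
Take the $s$-fold product of this identity. The least of the $s$ exponential variables $u$ has rate $s\theta$, and the others exceed it by independent exponential variables of rate $\theta$. Therefore
\[
(m-1)\law(R_1,\ldots,R_s)=m\,p-p^*,
\]
where $p^*$ is obtained from $p$ by adding $S^*$ to the least coordinate. Now subtract $A\one$ and take positive parts. This turns $p^*$ into $pP^*$ and $\law(R_1,\ldots,R_s)$ into $\law(v^1)$. By the lack of memory of $\cE$, it turns $p$ into $m^{-1}p+(1-m^{-1})\law(v^0)$.
\end{proof}

\subsection{The tagged server}
Start from $V_1=v$ with $v_1=y>0$, and tag server 1. Let $T$ be the first time it runs out of work, and let $\nu=\min\{k\ge1:V_{k+1,1}=0\}$. Thus $t_\nu<T\le t_{\nu+1}$, and $\nu$ is a stopping time for the pairs $(S_k,A_k)$.

Call $y$ \emph{regular} if it is not of the form $t_k$, or $v_j$ with $j\ge2$, plus a finite signed sum of service times. For given input, all but countably many $y$ are regular. If $y$ is regular and $\nu<\infty$, then server 1 is involved in no tie up to time $T$. A small change in $y$ then shifts $V_{k,1}$ for $k\le\nu$, and changes no other coordinate of any $V_k$. Consequently
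\begin{equation}\label{ipa}
\frac{\partial W_k}{\partial y}=\one\{k\le\nu,\ i_k=1\},\qquad
\frac{\partial}{\partial y}\int_{t_k}^{t_{k+1}}f(I(t))\,dt=-\one\{k=\nu\}\bigl[f(I(T))-f(I(T)-1)\bigr].
\end{equation}

A \emph{standard start} with parameters $y,z$ is an initial vector, independent of the input, of the form
\[
v_1=y,\qquad v_j=(R_j-a_j)^+\quad(j\ge2),
\]
where the $a_j\in[0,z/s]$ are constants and the $R_j$ are i.i.d.\ with density $g$ or $\bar F$. We write $K=1+y+z$. By \eqref{gF} and the monotonicity of $\bar F$,
\begin{equation}\label{TV}
\int(1+x)^q\,|\law(v_j)-F_e|(dx)\le C_q(\theta+z/s),\qquad j\ge2 .
\end{equation}
Outside a countable set, which can be chosen independently of $s$ and of the $a_j$, every $y$ is almost surely regular.

The next proposition is the main estimate. It says that the tagged server becomes idle before the net input has fallen much below $-\sqrt s$. Put
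\[
t_*=s^{4\alpha_0},\qquad \eps=\frac1{400\alpha_0},\qquad H=t^\eps,\qquad n=\lceil st\rceil,\qquad n_*=\lceil st_*\rceil .
\]
Note that $H\le s^{1/100}$ for $t\le t_*$, and that $\beta^{-3}\le t_*$.

\begin{proposition}\label{key}
For every $v$ with $v_1>0$ we have $\E\nu\le s^C+|v|^2$. Moreover, there is a constant $C_0$ such that the following hold for every standard start and every $t\le t_*$ with $H\ge C_0K^2$.
\begin{enumerate}
\item[\rm(i)] Outside an event of probability at most $C_qt^{-q}$ for every $q$, each job that server 1 starts before time $5t$ has length at most $H$,
\begin{equation}\label{incr}
\Bigl|\sum_{j<i\le k}(S_i-1)\Bigr|+\Bigl|\sum_{j<i\le k}(sA_i-1/\rho)\Bigr|\le H\sqrt{s+k-j}\qquad(0\le j\le k\le2n),
\end{equation}
and for all $k\le\min(\nu,n)+1$,
\begin{equation}\label{close}
|sW_k-X_{k-1}|\le2H^{11}\sqrt s,\qquad |V_k|\le s\mu_e+sW_k+2H^{11}\sqrt s .
\end{equation}
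\item[\rm(ii)] $\PP(\nu>n)\le Ct^{-1/4}$. If also $t\ge\beta^{-3}$, then $\PP(\nu>n)\le C_qt^{-q}$ for every $q$.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app}.

\begin{lemma}\label{moments}
For a standard start and every $q$,
\begin{equation}\label{mom}
\E|X_\nu|\le CK^C\sqrt s,\qquad \E\nu\le CK^Cs/\beta,\qquad \E[\nu;\nu>n_*]\le C_qK^{C_q}s^{-q}.
\end{equation}
For fixed $y,z$, the variables $X_\nu/\sqrt s$ are uniformly integrable and $\E(\nu-s\beta^{-3})^+=o(s)$.
\end{lemma}
\begin{proof}
If $s^{1/100}<C_0K^2$, then $s\le CK^{200}$, and \eqref{mom} follows from $\E\nu\le s^C+\E|v|^2$ and $\E|X_\nu|\le C\E\nu$. Assume the opposite.

By the Markov property, $\E(\nu-n_*)^+\le\E[s^C+|V_{n_*+1}|^2;\nu>n_*]$. Here $|V_{n_*+1}|\le|v|+\sum_{k\le n_*}S_k$, and $\PP(\nu>n_*)$ is negligible by (ii). The Cauchy--Schwarz inequality gives the third bound in \eqref{mom}. It also shows that $\E[|X_\nu|;\nu>n_*]\le\E[|X_{n_*}|;\nu>n_*]+C\E(\nu-n_*)^+$ is negligible.

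Let $t$ run through the values $2^{-i}t_*$ for which $H\ge C_0K^2$. The least such value $t_0$ is at most $CK^C$. We have $\|\max_{k\le n}|X_k|\|_4\le Ct\sqrt s$, so $\E[X_\nu^2;\nu\le\lceil st_0\rceil]\le CK^Cs$. For the larger values use \eqref{close} with $k=\nu+1$, where $W_{\nu+1}=0$:
\begin{equation}\label{dyadic}
s^{-1}\E\bigl[X_\nu^2;\lceil st/2\rceil<\nu\le n\bigr]\le CH^{22}t^{-1/4}+C_qt^{2-q/2}.
\end{equation}
Since $22\eps<1/4$, the sum over $t$ is bounded. This proves the first bound and the uniform integrability. The second bound follows from Wald's identity $d\,\E\nu=-\E X_\nu$. The last claim follows from (ii) and the third bound.
\end{proof}

\subsection{From the busy period to the steady state}
A \emph{cost} is a sequence $\Gamma_k=\Gamma(V_k,(S_j,A_j)_{j\ge k})$, symmetric and Lipschitz in $V_k$, with two properties. First, $f(v)=\E_v\Gamma_1$ is continuous and bounded in absolute value by a multiple of $1+\min_iv_i$. Second, $\sum_k|\partial\Gamma_k/\partial y|\le s^C\nu$ for almost every $y$. For the costs used below, the second property follows from \eqref{ipa} and the remark preceding it. The \emph{response} of the cost is
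\[
r=\E\sum_k\frac{\partial\Gamma_k}{\partial y}.
\]

\begin{lemma}\label{average}
Suppose that for all standard starts and almost every $y$ we have $|r|\le CK^Cb_s$, where $b_s\ge s^{-C}$. Then $\pi f-pf=O((1-\rho)b_s)$. Suppose in addition that, for almost every $y$ and every $z$, $r/b_s\to r_\infty(y)$ along every sequence of standard starts with parameters $y,z$. Then
\[
\pi f-pf=-(1-\rho)\,b_s\Bigl(\int_0^\infty w(y)r_\infty(y)\,dy+o(1)\Bigr).
\]
\end{lemma}
\begin{proof}
The waiting times from $v$ exceed those from the empty state by at most $\max_iv_i$, and the latter increase in law to $W$. Hence $pP^kf\to\pi f$, and
\[
\pi f-pf=\sum_{k\ge0}(pP-p)P^kf .
\]
The laws $pP$ and $pP^*$ can be coupled so that they differ in one coordinate only, by at most $S-S^*$. Integrate the response over this difference and use $\E\nu\le s^C+|v|^2$. This shows that replacing $pP-p$ by $pP^*-p$ changes the sum by a negligible amount.

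Apply Lemma \ref{product}, and pass from $v^0$ to $v^1$ by changing the coordinates $1,2,\ldots,s$ in turn. Given $A$ and $A'$, tag the coordinate being changed. The other coordinates then form a standard start with $z=s\max(A,A')$. Let $r_i(y)$ be the response when coordinate $i$ has the value $y$. Averaging over $R_i$ gives, up to a negligible term,
\begin{equation}\label{identity}
\pi f-pf=-(m-1)\,\E\int_0^\infty\Bigl[(1-G(y+A))\,r_1(y)+\sum_{i=2}^s\bigl(G(y+A')-G(y+A)\bigr)r_i(y)\Bigr]dy .
\end{equation}
We have $1-G\le C\bar F_e$ and $s|G(y+A')-G(y+A)|\le Cz\bar F(y)$, and $z$ has bounded moments. This gives the first claim and justifies passing to the limit. By \eqref{gF},
\[
\E(1-G(y+A))\to\bar F_e(y),\qquad s\,\E\bigl(G(y+A')-G(y+A)\bigr)\to\tfrac12(\sigma_U^2-1)\bar F(y).
\]
These limits add up to $\sigma^2w(y)/2$, and $m-1\sim2(1-\rho)/\sigma^2$. The convergence of $r_i(y)/b_s$ is uniform over $i$ and over bounded $z$, so the second claim follows.
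\end{proof}

\begin{lemma}\label{limit}
For all but countably many $y$, every $z$, and every sequence of standard starts with these parameters, $\tau_y<\infty$ almost surely and
\[
s^{-1/2}\bigl(X_\nu,I(T)\bigr)\Rightarrow\bigl(\Xi(\tau_y),-Z(\tau_y)\bigr),\qquad -s^{-1/2}\E X_\nu\to h(y),\qquad |h(y)|\le C(1+y)^C .
\]
\end{lemma}
\begin{proof}
Take $y$ almost surely regular. Generate the service times from two independent i.i.d.\ sequences: server 1 uses $\xi_1,\xi_2,\ldots$ in turn, and a customer $k$ who joins another server uses $S_k'$. We condition on $\xi$.

Let $N(t)$ be the number of customers in the system, where each positive initial workload counts as one customer. Put
\[
Z_s(t)=\frac{N(t)-s}{\sqrt s},\qquad
Y_s(t)=\frac{\#\{j:v_j>t\}+\#\{k:t_k\le t<t_k+S_k'\}-s}{\sqrt s},
\]
and $\Xi_s(t)=s^{-1/2}(\sum_{t_k\le t}S_k'-st)$. Given the arrival times, $Y_s$ and $\Xi_s$ are sums of independent terms. Apply Lindeberg's theorem to these sums, and the functional central limit theorem for renewal processes to their conditional means. With \eqref{TV} and $\beta\to0$, this gives the usual infinite-server limit (cf.\ \cite{KP}): the finite-dimensional laws of $(Y_s,\Xi_s)$ converge to those of $(Y,\Xi)$. Also, $\E Y_s(t)^2$ is bounded, by Lemma \ref{infinite}.

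Up to an error bounded by the number of jobs that server 1 has started,
\[
\sqrt s\,(Z_s(t)-Y_s(t))=\sum_k\one\{t-t_k-W_k<S_k'\le t-t_k\}.
\]
Given $v$ and the arrival times, $W_k$ is a function of $S_1',\ldots,S_{k-1}'$. The number of customers waiting at time $u\ge0$ is $(N(u)-s)^+$. So the sum has compensator $\int_{[0,t]}(N(t-x)-s)^+F(dx)$, and the variance of the compensated sum is at most the mean of the compensator. Thus $Z_s=\Psi(Y_s+\delta_s)$, where, locally uniformly in $t$,
\[
\E|\delta_s(t)|\le O(s^{-1/2})+s^{-1/4}\Bigl(\int_{[0,t]}\E Z_s(t-x)^+F(dx)\Bigr)^{1/2}.
\]
On compact intervals it follows that $\E Z_s(t)^+\le C+2\int\E Z_s(t-x)^+F(dx)$. Since $\sum_j2^jF^{*j}(t)<\infty$, the function $\E Z_s^+$ is locally bounded, uniformly in $s$. Hence $\E|\delta_s|\to0$ locally uniformly.

Now replace $Y_s$ and $Y$ by step functions on a fine grid. We have $\lim_s\E|Y_s(t)-Y_s(u)|\le C|t-u|^{1/2}$. By \eqref{Lip} and bounded convergence, the finite-dimensional laws of $(Z_s,\Xi_s)$ converge to those of $(Z,\Xi)$.

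Next, $\PP(Z(t)=0)=0$ for $t>0$. Indeed, $\operatorname{Var}Y(t)>0$ because $F$ is not degenerate, and all covariances of $Y$ are nonnegative. So $Y=Y^\perp+Y(t)\chi$, where $Y^\perp$ is independent of $Y(t)$ and $\chi\ge0$ is a deterministic function with $\chi(t)=1$. Given $Y^\perp$, the value $Z(t)$ is strictly increasing in $Y(t)$.

By regularity, $T$ is the first of the times $y+\xi_1+\cdots+\xi_j$ at which $Z_s<0$, and $I(T)=-\sqrt sZ_s(T)$. Remove the conditioning on $\xi$. By Proposition \ref{key}(ii), $T$ is tight. Therefore $\tau_y<\infty$ and $(\Xi_s(T),Z_s(T))\Rightarrow(\Xi(\tau_y),Z(\tau_y))$. The difference $X_\nu-\sqrt s\,\Xi_s(T)$ comes from the jobs of server 1, whose number is tight, and from one interarrival time. It is therefore $o(\sqrt s)$ in probability. Lemma \ref{moments} gives the remaining claims.
\end{proof}

\section{Heavy-traffic expansion for the mean congestion level}\label{mean}

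\subsection{Leading order and correction term}
\begin{theorem}\label{meanthm}
In the regime \eqref{regime}, the mean stationary queue length is
\[
\mu_Q=\frac{\sigma^2}{2(1-\rho)}-\kappa\sqrt s+o(\sqrt s),
\]
with the finite constant $\kappa$ of \eqref{kappa}.
\end{theorem}
\begin{proof}
Take the cost $\Gamma_k=W_k$, for which $pf=1/(s\theta)$. By \eqref{ipa}, its response is the mean number of customers that server 1 serves before $T$. A service time is independent of the decision where to serve it, so $r=\E T-y$. By Wald's identity,
\[
-\E X_\nu=d\,\E\nu=s(1-\rho)\,\E t_{\nu+1},\qquad
0\le\E(t_{\nu+1}-T)\le\E A_\nu\le(\E\nu\,\E A^2)^{1/2}.
\]
Lemmas \ref{moments} and \ref{limit} now give $0\le\beta r\le CK^C$ and $\beta r\to h(y)$. Lemma \ref{average} with $b_s=1/\beta$ yields
\[
\E W=\frac1{s\theta}-\frac{\kappa+o(1)}{\sqrt s}.
\]
Multiply by $\lambda$ and use \eqref{theta}.
\end{proof}

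\subsection{Poisson arrivals and Erlang's formula}
The proof shows that $h\ge0$ almost everywhere, so $\kappa\ge0$ whenever $\sigma_U\ge1$. For Poisson arrivals one average of $h$ can be computed exactly.

\begin{proposition}\label{poisson}
For Poisson arrivals, $\int_0^\infty\bar F(y)h(y)\,dy=\mu_e\sqrt{\pi/2}$ and $\kappa>0$.
\end{proposition}
\begin{proof}
In the stationary loss system with $s-1$ servers, the number of busy servers is truncated Poisson, and their workloads are i.i.d.\ with law $F_e$ \cite{Takacs}. Add one idle server and call the resulting law $p_0$. One step of \eqref{KW} acts on $p_0$ as in the loss system, except when $s-1$ servers are busy. By the local limit theorem this has probability $B_s\sim\sqrt{2/(\pi s)}$. Hence, with $R_j\sim F_e$,
\[
p_0P-p_0=B_s\bigl[\law\bigl(((S,R_2,\ldots,R_s)-A\one)^+\bigr)-\law\bigl(((0,R_2,\ldots,R_s)-A\one)^+\bigr)\bigr].
\]
There is no waiting under $p_0$. As in \eqref{identity},
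\[
\E W=B_s\,\E\int_0^\infty\bar F(y+A)\,r_1(y)\,dy=\frac{B_s}\beta\Bigl(\int_0^\infty\bar F(y)h(y)\,dy+o(1)\Bigr).
\]
Compare this with $\E W\sim\mu_e/(\beta\sqrt s)$ from Theorem \ref{meanthm}. Finally, $w=\bar F_e/\mu_e$ is positive wherever $\bar F$ is, so $\kappa>0$.
\end{proof}

For the $M/M/s$ queue, $w=\bar F$ and $\mu_e=1$, so that $\kappa=\sqrt{\pi/2}$. This agrees with the expansion of Erlang's delay formula.

\section{More heavy-traffic results}\label{more}

\subsection{Correction term for the waiting time distribution}
The next theorem says that, to second order, $sW$ is an exponential variable shifted by $-\kappa\sqrt s$.

\begin{theorem}\label{distthm}
Let $\vartheta=2(1-\rho)/\sigma^2$, and let $\varphi\in C^2(\mathbb R)$ have bounded first and second derivatives. In the regime \eqref{regime},
\[
\E\varphi(\vartheta sW)=\E\varphi(\cE-\vartheta\kappa\sqrt s)+o(\beta).
\]
\end{theorem}
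\begin{proof}
Put $\psi=\varphi'$ and take $\Gamma_k=\varphi(\theta sW_k)$. Then $pf=\E\varphi(\cE)$, and the response is $\theta s\,\Sigma$, where
\[
\Sigma=\E\sum_{k\le\nu,\ i_k=1}\psi(\theta sW_k).
\]
As in Theorem \ref{meanthm}, $\beta|\Sigma|\le CK^C$. It suffices to prove, for fixed $y,z$, that
\begin{equation}\label{goal}
\beta\,\Sigma\to h(y)\,\E\psi(\cE).
\end{equation}
Indeed, Lemma \ref{average} then gives $\E\varphi(\theta sW)=\E\varphi(\cE)-\theta\kappa\sqrt s\,\E\psi(\cE)+o(\beta)$. Replacing $\theta$ by $\vartheta$ costs $O(1-\rho)=o(\beta)$, and a Taylor expansion finishes the proof.

We first compare $\Sigma$ with $\Sigma'=\lambda^{-1}\E\sum_{k\le\nu}\psi(\theta X_{k-1})$. Let $k(u)$ be the customer in service at server 1 at time $u$, and let $j(u)$ be the last customer to have arrived. Then
\[
\Sigma=\E\int_y^T\psi(\theta sW_{k(u)})\,du,\qquad \Sigma'=\E\int_0^{t_{\nu+1}}\psi(\theta X_{j(u)-1})\,du .
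\]
Apply Proposition \ref{key} with $t=\beta^{-3}$. By Lemma \ref{moments} and the Cauchy--Schwarz inequality, the exceptional event in (i) and the event $\{\nu>n\}$ contribute $o(1)$ to both expectations.

Outside these events, $t_{\nu+1}-T\le1$, and for $y<u<T$ we have $u-t_{k(u)}\le W_{k(u)}+H$ and $sW_{k(u)}\le3H^{11}\sqrt{st}$. By \eqref{incr},
\[
j(u)-k(u)\le l:=CH^{11}(s+\sqrt{st}),\qquad\text{where}\quad\theta^2l\le CH^{11}\beta^{1/2}.
\]
Since $H\le\beta^{-3/400}$, the bounds \eqref{incr} and \eqref{close} give
\[
\theta\,|sW_{k(u)}-X_{j(u)-1}|\le\theta\bigl(2H^{11}\sqrt s+H\sqrt{2l}+dl\bigr)\to0 .
\]
As $\E T=O(1/\beta)$, we obtain $\beta(\Sigma-\Sigma')\to0$.

To evaluate $\Sigma'$, put $\Phi(x)=\E\varphi(x+\cE)$. Then $\Phi''=\Phi'-\psi$, and $\Phi',\Phi'',\Phi'''$ are bounded. Since $d=\theta\sigma^2/2+O(\theta^2)$ and $\E X_1^2=\sigma^2+O(\theta)$,
\[
\E\Phi(x+\theta X_1)-\Phi(x)=-\theta d\,\psi(x)+O(\theta^3)
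\]
uniformly in $x$. Sum this up to the stopping time $\nu$ and divide by $\theta\sqrt s$:
\[
\frac{\E\Phi(\theta X_\nu)-\Phi(0)}{\theta\sqrt s}=-\beta\,\Sigma'+O(\theta^2\E\nu/\sqrt s).
\]
The error is $O(\theta)$. Since $\theta\sqrt s\to0$ and $X_\nu/\sqrt s$ is uniformly integrable, the left side tends to $-\Phi'(0)h(y)$. This proves \eqref{goal}.
\end{proof}

\subsection{Heavy-traffic limits for the idle servers and the no-delay probability}
\begin{theorem}\label{idlethm}
The measure $\Lambda$ in \eqref{kappa} is a probability measure on $(0,\infty)$ with a nonincreasing Lipschitz density $\ell$. In the regime \eqref{regime}, uniformly in $k\ge1$,
\[
\PP(I\ge k)=\beta\,\ell(k/\sqrt s)+o(\beta),\qquad \PP(J\ge k)=\beta\,\ell(k/\sqrt s)+o(\beta).
\]
In particular $\PP(W=0)\sim\PP(I\ge1)\sim\ell(0)\sqrt s\,(1-\rho)$, where $0<\ell(0)<\infty$.
\end{theorem}

Lemma \ref{average} gives weak convergence directly. To reach $k=1$ we must exclude a concentration of mass near $k=0$, and this is done by a local bound.

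\begin{lemma}\label{local}
$\PP(J=k)\le C(1-\rho)$ for all $k\ge1$.
\end{lemma}
\begin{proof}
\emph{Step 1: the probability $\PP(W=0,\ |V|\ge s\mu_e+2s^{3/4})$ is negligible.} Take the cost
\[
\Gamma_k=(1-sW_k)^+\min\bigl(1,(|V_k|-s\mu_e-s^{3/4})^+\bigr).
\]
By \eqref{TV} and Rosenthal's inequality, $pf$ is negligible. The derivative of $\Gamma_k$ is at most $s+1$ in absolute value. It vanishes unless $k\le\nu$, $sW_k\le1$ and $|V_k|\ge s\mu_e+s^{3/4}$. For $k\le n_*$ these conditions contradict \eqref{close} with $t=t_*$. Together with \eqref{mom}, this gives $|r|\le C_qK^{C_q}s^{-q}$ for every $q$. (If $s^{1/100}<C_0K^2$, the same bound follows from $\E\nu\le CK^C$.) Lemma \ref{average} proves the claim.

\emph{Step 2: a block of recent customers.} Use two-sided input, and let customer 0 arrive at time 0 and find the state $V$. Choose $x_0,\eta>0$ with $F(x_0)>0$ and $\bar F(x_0+5\eta)>0$. Call a job \emph{short} if its length is at most $x_0$, and \emph{long} if its length exceeds $x_0+5\eta$. Define two blocks of customers,
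\[
\mathcal J=\{-j:(x_0+3\eta)s<j\le(x_0+4\eta)s\},\qquad
\mathcal J'=\{-j:(x_0+2\eta)s<j\le(x_0+3\eta)s\}.
\]
Except with negligible probability, all of them arrive in $(-x_0-5\eta,-x_0-\eta)$, and each block contains at least $cs$ long jobs.

Let $\mathcal D$ be the event that $J\ge1$ and that every customer in $\mathcal J$ arrives after $-x_0-5\eta$ and starts before $-x_0$. We claim that $\{J\ge1\}\setminus\mathcal D$ has negligible probability. Suppose that $J\ge1$ and that some customer in $\mathcal J$ does not start before $-x_0$. Then every customer in $\mathcal J'$ waits at least $\eta$. So every long job in $\mathcal J'$ has at least $\eta$ more work left at time 0 than it would have with infinitely many servers, and no job has less. By Lemma \ref{infinite}, $|V|\ge s\mu_e+cs$ except with negligible probability. Step 1 proves the claim.

Let $n'$ be the number of jobs in $\mathcal J$ that are short or long, and $N'$ the number that are long. Let $p_1=\PP(\text{long}\mid\text{short or long})$ and $\Theta=(N'-p_1n')/\sqrt s$. Then $\sqrt s\,\Theta$ is a sum of $O(s)$ bounded centered i.i.d.\ variables.

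\emph{Step 3: $\E[(1+\Theta^2)(J-1)^+]\le Cs(1-\rho)$.} Let $\Theta_k$ be the variable $\Theta$ as seen from customer $k$, put $k_0=\lceil(x_0+4\eta)s\rceil$, and take
\[
\Gamma_k=(1+\Theta_{k+k_0}^2)\,\lambda\int_{t_{k+k_0}}^{t_{k+k_0+1}}I(t)\,dt .
\]
The expectation to be bounded is at most $\pi f$. By \eqref{ipa} the response is $-\lambda\E[1+\Theta_\nu^2;\nu>k_0]$. Doob's inequality on $O(t)$ blocks of $O(s)$ customers gives $\|\max_{k_0<k\le n}\Theta_k^2\|_2\le Ct^{1/16}$. Also $\Theta_k^2\le Cs$. By Proposition \ref{key}(ii) and the Cauchy--Schwarz inequality, the dyadic sum used in \eqref{dyadic} now has terms $O(t^{-1/16})$, and $\{\nu>n_*\}$ is covered by \eqref{mom}. Hence $|r|\le CK^Cs$, and Lemma \ref{average} gives $\pi f-pf=O(s(1-\rho))$.

To bound $pf$, let $k=k_0+2$, and let $\Delta$ and $\tilde W$ be the quantities of Appendix \ref{app} for the start $(0,R_2,\ldots,R_s)$. They are independent of $\cE$. Under $p$ we have $I(t)\le\sqrt s\,\Delta(t_k-)$ on $[t_{k-1},t_k)$, and $I(t)=0$ there unless $\cE/\theta\le-s\tilde W_k$. By Lemmas \ref{infinite} and \ref{free}, $\Delta(t_k-)$ and $\sqrt s\,\tilde W_k$ have bounded moments. Integrating first over $\cE$ gives $pf\le C\theta s$.

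\emph{Step 4: changing long jobs into short ones.} For each of the $n'$ jobs, sample both a short and a long value from the conditional laws. Put these jobs in uniformly random order, and let the first $N'$ take their long value, where $N'$ is binomial with parameters $n',p_1$. Condition on everything except $N'$, and assume $n'\ge cs$.

Suppose that $\mathcal D$ holds, and decrease $N'$ by one. No customer starts later than before, so $\mathcal D$ still holds. The changed job was present at time 0 and has now left. Hence $J$ increases by at least one. There is thus at most one value $l$ of $N'$ for which $\mathcal D$ holds with $J=k$. If there is one, then $(l-N')^+\le(J-1)^+$ for all values of $N'$. The lemma will follow from Steps 2 and 3 and the binomial inequality
\begin{equation}\label{binom}
\PP(N'=l)\le\frac Cs\,\E\bigl[(1+\Theta^2)(l-N')^+\bigr]+e^{-cs}.
\end{equation}

To prove \eqref{binom}, write $l=p_1n'-a\sqrt s$. If $a\le1$, the left side is at most $C/\sqrt s$ and the expectation is at least $c\sqrt s$. If $l<p_1n'/2$, the left side is at most $e^{-cs}$. In the remaining case put $i_0=\lceil\sqrt s/a\rceil$. For $l-i_0<j\le l$,
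\[
\frac{\PP(N'=j-1)}{\PP(N'=j)}=\frac{j(1-p_1)}{(n'-j+1)p_1}\ge e^{-Ca/\sqrt s}.
\]
So $\PP(N'=j)\ge c\,\PP(N'=l)$ for $l-i_0\le j\le l$, and $\Theta^2\ge a^2$ for these values. The expectation is therefore at least $ca^2i_0^2\,\PP(N'=l)\ge cs\,\PP(N'=l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idlethm}]
Let $\varphi(0)=0$ with $\varphi'$ bounded and continuous, and take $\Gamma_k=\lambda\int_{t_k}^{t_{k+1}}\varphi(I(t)/\sqrt s)\,dt$. Under $p$, a server is idle before $t_2$ only if $\cE\le\theta sA_1$, and then at most $1+\#\{j\ge2:R_j\le A_1\}$ servers are idle. Hence $pf=O(\theta/\sqrt s)$. By \eqref{ipa} and Lemma \ref{limit}, $r/\sqrt s$ is bounded and tends to $-\E\varphi'(-Z(\tau_y))$. Lemma \ref{average} gives
\[
\int_0^\infty\varphi'(x)\,\ell_s(x)\,dx=\frac{\E\varphi(I/\sqrt s)}\beta\to\int\varphi'\,d\Lambda,\qquad
\ell_s(x)=\frac{\PP(I>x\sqrt s)}\beta .
\]
So $\Lambda$ is a probability measure, and it is the weak limit of $\ell_s(x)\,dx$.

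Let $J_1,J_2$ be the numbers of idle servers found by two consecutive customers in the steady state. Between their arrivals, $I(t)$ lies between $(J_1-1)^+$ and $J_2$. Since $J_1>k$ implies $J_2\ge k$, we have $\PP(J_1\le k\le J_2)=\PP(J=k)$. Therefore
\[
\PP(J>k)\le\PP(I\ge k)\le\PP(J>k)+s^{1/4}\PP(J=k)+\E[U;U>s^{1/4}].
\]
By Lemma \ref{local}, $\PP(I\ge k)-\PP(J\ge k)=O(\beta s^{-1/4})$ uniformly in $k\ge1$, and
\[
|\ell_s(x)-\ell_s(x')|\le C|x-x'|+Cs^{-1/4}.
\]
The functions $\ell_s$ are nonincreasing and have bounded integrals, so $\ell_s(x)\le C/x$. Every subsequence thus has a further subsequence that converges uniformly on $[0,\infty)$ to a nonincreasing Lipschitz function. This function must be the density of $\Lambda$. It has integral one, so $\ell(0)>0$.
\end{proof}

\subsection{Connection to the Halfin--Whitt regime}
Theorems \ref{meanthm} and \ref{idlethm} allow $\beta$ to tend to zero arbitrarily slowly. They therefore also describe the square-root rule when the spare capacity is small.

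\begin{corollary}\label{cor}
Let $\rho=1-\gamma/\sqrt s$. Then
\[
\lim_{\gamma\downarrow0}\limsup_{s\to\infty}\Bigl|\frac{\PP(W=0)}\gamma-\ell(0)\Bigr|=0,\qquad
\lim_{\gamma\downarrow0}\limsup_{s\to\infty}\Bigl|\frac{\mu_Q}{\sqrt s}-\frac{\sigma^2}{2\gamma}+\kappa\Bigr|=0 .
\]
The first limit also holds with $\PP(I\ge1)$ in place of $\PP(W=0)$.
\end{corollary}
\begin{proof}
Otherwise there are $\gamma_j\to0$ and increasing $s_j\ge\gamma_j^{-2}$ along which one of the errors stays away from zero. This sequence satisfies \eqref{regime} with $\alpha_0=1$, which contradicts Theorem \ref{meanthm} or Theorem \ref{idlethm}.
\end{proof}

\appendix
\section{Proof of the busy period estimates}\label{app}
We bound the queue from below by an infinite-server queue, and from both sides by a system that never idles.

\subsection{Two comparison systems}
Let $N_\infty(u)$ and $\Omega_\infty(u)$ be the number of jobs and the total remaining work at time $u$ if every job, including the initial ones, starts at once. They are lower bounds for the corresponding quantities in the queue. Put
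\[
\Delta(u)=s^{-1/2}\bigl(|N_\infty(u)-s|+|\Omega_\infty(u)-s\mu_e|\bigr).
\]
In the next two lemmas $y=0$ is allowed.

\begin{lemma}\label{infinite}
For a standard start, $\|\Delta(u)\|_q\le C_qK$ for all $u\ge0$, and $\|\Delta(t_k-)\|_q\le C_qK$ for all $k\ge2$. The bound holds with $K=1$ for any initial vector $v$ at times $u\ge\max(s,|v|)$, and for two-sided input just before an arrival.
\end{lemma}
\begin{proof}
Given the arrival times, $N_\infty(u)$ and $\Omega_\infty(u)$ are sums of independent terms. The arriving customers contribute the conditional mean $\sum_{t_k\le u}\phi(u-t_k)$, with $\phi=\bar F$ and $\phi=\bar F_e$ respectively. The number of arrivals in the last $x$ time units before $u$ differs from $\lambda\min(x,u)$ by $O(1+\sqrt{sx})$ in $L^q$. This also holds if $u$ is an arrival epoch. Write $\phi$ as a mixture of indicators of intervals $[0,x)$. By Minkowski's inequality the conditional mean is $\lambda\int_0^u\phi+O(\sqrt s)$ in $L^q$.

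By \eqref{TV}, the initial jobs contribute the mean $s\int_u^\infty\phi+O(K\sqrt s)$. In the last two cases of the lemma they are absent, and $s\int_u^\infty\phi=O(1)$, with $u=\infty$ for two-sided input. Now $\int_0^\infty\phi$ equals $1$ and $\mu_e$ respectively, and $s-\lambda\le\sqrt s$. Finally, the sums of the conditional second and $q$th moments have the same form and are $O(s)$ in every $L^q$. Rosenthal's inequality bounds the fluctuation around the conditional mean by $O(\sqrt s)$.
\end{proof}

The \emph{free system} $\tilde V_k$ follows \eqref{KW} without the positive part, with the same input and the same start. Put $\tilde W_k=\min_i\tilde V_{k,i}$, $D_k=|\tilde V_k|-s\tilde W_k$ and $M_k=\max_{j\le k}(-\tilde W_j)^+$, where $|\tilde V_k|$ still denotes the sum of the coordinates. By induction and monotonicity, the ordered vectors satisfy
\begin{equation}\label{sandwich}
\tilde V_k\le V_k\le\tilde V_k+M_k\one,\qquad\text{and}\qquad s\tilde W_k=X_{k-1}+|v|-D_k .
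\end{equation}

\begin{lemma}\label{free}
Fix any exponent $\eps\le1/400$. For a standard start and any $t$ with $H=t^\eps\ge C_0K^2$, the following hold outside an event of probability at most $C_qt^{-q}$ for every $q$: the bound \eqref{incr}; each job that server 1 starts before time $5t$ has length at most $H$; and
\begin{equation}\label{gaps}
\bigl||v|-s\mu_e\bigr|\le H\sqrt s,\qquad |D_k-s\mu_e|\le H\sqrt s\quad(k\le2n).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{incr}, apply the inequalities of Doob and Rosenthal on the $O(t)$ dyadic blocks of lengths $s,2s,4s,\ldots$. The second assertion fails with probability at most $\cU([0,5t])\,\PP(S>H)$.

In the free system, the successive values of $t_k+\tilde V_{k,j}$ form a renewal process with delay $v_j$. These $s$ processes are independent, because each service time is drawn after its server has been chosen. Let $r_j(u)$ be the distance from $u$ to the first epoch of process $j$ in $[u,\infty)$, and let $D(u)=\sum_jr_j(u)$. Then $|v|=D(0)$, and $D_k$ lies between $D(u_k)$ and $D(u_k+)$, where $u_k=t_k+\tilde W_k\le(|v|+\sum_{i<k}S_i)/s$. Given \eqref{incr}, it therefore suffices to prove $|D(u)-s\mu_e|\le H\sqrt s$ on $[0,5t]$.

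If the delay has law $F_e$, then $\E r_j(u)=\mu_e$. Given a delay $x$, we have $\E r_j(u)^q\le C_q(1+x)^q$ for all $u$. So \eqref{TV} gives $|\E D(u)-s\mu_e|\le CK\sqrt s\le H\sqrt s/2$.

We use the following maximal inequality \cite[\S7]{Pollard}. If $\zeta_1,\ldots,\zeta_s$ are independent nondecreasing processes on an interval and $\|\sup|\zeta_j|\|_q\le a$ with $q\ge2$, then $\|\sup|\sum_j(\zeta_j-\E\zeta_j)|\|_q\le C_qa\sqrt s$. Apply it to $r_j(u)+u-i$ on each interval $[i,i+1]$, and take a union bound over $i\le5t$.
\end{proof}

On the event of Lemma \ref{free} we have $t_{2n}\le4t$. With $\underline X_k=\min_{0\le j<k}X_j$, the relations \eqref{sandwich} and \eqref{gaps} give, for $k\le2n$,
\begin{equation}\label{two}
\begin{gathered}
X_{k-1}-2H\sqrt s\le sW_k\le X_{k-1}-\underline X_k+4H\sqrt s,\\
|V_k|\le s\mu_e+X_{k-1}-\underline X_k+5H\sqrt s .
\end{gathered}
\end{equation}

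\subsection{One attempt to empty the tagged server}
Let $\cF_k$ be generated by the initial state and by $(S_j,A_j)_{j<k}$. Let $C_0\le H\le s^{1/100}$ and $L=H^4$, and define the event
\[
\mathcal H_k=\Bigl\{\int_{t_k}^{t_k+L+1}(\Delta(u)-H)^+du\le1\Bigr\}.
\]

\begin{lemma}\label{trial}
There are constants $c_0,c>0$ with the following property. Let $k$ be a stopping time for $(\cF_k)$. On the event that $k\le\nu$ and
\begin{equation}\label{eligible}
|V_k|\le s\mu_e+5H\sqrt s,\qquad V_{k,1}\le2H,\qquad \PP(\mathcal H_k^c\mid\cF_k)\le c_0,
\end{equation}
we have $\PP(T\le t_k+L+1\mid\cF_k)\ge c/L$.
\end{lemma}
\begin{proof}
Condition on $\cF_k$. From customer $k$ on, generate the service times from sequences $\xi$ and $S'$ as in Lemma \ref{limit}. In the \emph{blocked system}, server 1 completes the work $V_{k,1}$ and accepts nothing more, and every customer $j\ge k$ brings work $S_j'$ to the other servers. This system is independent of $\xi$. In the true system, servers $2,\ldots,s$ receive a subset of the same jobs, so their ordered workloads are no larger.

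By the functional central limit theorem for renewal reward processes, and since $\rho<1$, the following has probability at least some constant $2c_0>0$. For every $u\in[t_k+L,t_k+L+1]$, the work arriving to the blocked system during $[t_k,u]$ is at most $s(u-t_k)-5H^2\sqrt s$. (Note that $H^2\sqrt s=\sqrt{sL}$.) With probability at least $c_0$, the event $\mathcal H_k$, computed with the service times $S'$, holds as well. Assume that both hold.

Choose $u$ in that interval with $\Delta(u)\le H+1$. At time $u$ the blocked system holds work at least $s\mu_e-(H+1)\sqrt s$, none of it at server 1. By conservation of work, the total idle time of servers $2,\ldots,s$ during $[t_k,u]$ is at least
\[
5H^2\sqrt s-(6H+1)\sqrt s-(L+1)\ge4H^2\sqrt s .
\]
When one of these servers is idle, nobody is waiting. So at most $s-N_\infty\le\sqrt s\,\Delta$ of them are idle. Let $\mathcal O$ be the interior of the set of times in $[t_k,t_k+L+1]$ at which at least one of them is idle, and let $|\mathcal O|$ be its length. Then $4H^2\le H|\mathcal O|+1$, so $|\mathcal O|\ge4H-1$.

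Since $F$ is spread out, Stone's decomposition \cite[\S VI.1]{Asmussen} gives an $x_1$ with $\cU(dx)\ge\frac12dx$ on $[x_1,\infty)$. Consider the points $t_k+V_{k,1}+\xi_1+\cdots+\xi_j$, $j\ge0$, which are independent of $\mathcal O$. The expected number of them in $\mathcal O$ is at least $\frac12(2H-1-x_1)\ge1$, if $C_0$ is large. Given that there is one, the expected number is at most $\cU([0,L+1])\le CL$. So with probability at least $c/L$, one of these points lies in $\mathcal O$.

If server 1 is still busy just before such a point in the true system, it completes a job there. Another server is idle at that time, so no customer is waiting, and server 1 runs out of work.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\emph{Part (i).} Call $k$ a ladder index if $X_{k-1}=\underline X_k$. Let $k_1=1$, and let $k_{i+1}$ be the first ladder index whose arrival time exceeds $t_{k_i}+L+1$.

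Work on the event of Lemma \ref{free}, and let $k_i\le n$. At most $2sL$ customers arrive in $[t_{k_i},t_{k_i}+L+1]$. By \eqref{incr}, $X$ falls by at most $H\sqrt{3sL}+2sLd$ during that time, and by at most $2H\sqrt s$ in any single step. Hence, as long as the index is at most $2n$, the running minimum $\underline X$ falls by at most $H^5\sqrt s$ between $k_i$ and $k_{i+1}$. It follows that if $X_k<-H^{11}\sqrt s$ for some $k\le\min(\nu,n)$, then $k_{i_1+1}\le\min(\nu,n)$, where $i_1=\lceil H^5\rceil$.

At a ladder index $k\le n$, the bounds \eqref{two} give the first condition in \eqref{eligible}, and $W_k\le1$. All earlier customers start by time $t_k+W_k<5t$. So $V_{k,1}\le\max(y,W_k+H)\le2H$, which is the second condition. By Markov's inequality and Lemma \ref{infinite}, the probability that $t_{k_i}\le4t$ and the third condition fails at $k_i$ is at most
\[
c_0^{-1}\,\PP\Bigl(\int_0^{5t}(\Delta(u)-H)^+du>1\Bigr)\le C_qt^{-q}.
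\]
Apply Lemma \ref{trial} successively at $k_1,\ldots,k_{i_1}$. This gives, for every $q$,
\begin{equation}\label{depth}
\PP\bigl(X_k<-H^{11}\sqrt s\text{ for some }k\le\min(\nu,n)\bigr)\le C_qt^{-q}+(1-c/H^4)^{i_1}\le C_q't^{-q}.
\end{equation}
Together with \eqref{two} this proves \eqref{close}, and hence (i).

\emph{Part (ii).} The centered walk $X_k+kd$ lies above $X_k$. Its steps have variance bounded away from zero and a bounded third absolute moment. For such walks, the distribution function of the normalized maximum over $n$ steps is within $C/\sqrt n$ of the half-normal one \cite{Nagaev}. Applying this to the negative of the centered walk gives
\[
\PP\Bigl(\min_{k\le n}X_k\ge-H^{11}\sqrt s\Bigr)\le CH^{11}t^{-1/2}\le Ct^{-1/4}.
\]
With \eqref{depth} this is the first bound. If $t\ge\beta^{-3}$, then $nd\ge t^{2/3}\sqrt s$, and \eqref{incr} forces $X_n<-H^{11}\sqrt s$. The second bound again follows from \eqref{depth}.

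\emph{The bound for arbitrary $v$.} Put $x=s^{\alpha_0+2}$, and suppose first that $|v|\le x$. Take $t=s^{2\alpha_0+3}$ and $H=s^{1/100}$. Run the free system from an independent standard start with $y=1$ and $z=0$. As in \eqref{sandwich},
\[
V_k\le\tilde V_k+\max(x,M_k)\one .
\]
Let $k$ be the first index with $X_{k-1}\le-sx$. It is a ladder index, and $t_k\ge x$, so the initial work has left by then. Lemma \ref{free} applies to this free system, and its assertion about the jobs of server 1 holds for any start. On the resulting event, $k\le n$ and $s\max(x,M_k)\le-X_{k-1}+2H\sqrt s$. The first two conditions in \eqref{eligible} follow as in part (i). The third holds except with negligible probability, by Lemma \ref{infinite}. Lemma \ref{trial} gives $\PP(T\le5t)\ge c/H^4$. More than $6st$ arrivals by time $5t$ have negligible probability, so
\[
\PP(\nu\le6st)\ge1/s\qquad\text{whenever }|v|\le x .
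\]

Now let $v$ be arbitrary. By the last bound and the Markov property, the expected number of $k\le\nu$ with $|V_k|\le x$ is at most $s^C$. To count the other indices, note that $W_k\le|V_k|/s$, so that \eqref{KW} gives
\[
\E\Bigl[\sum_iV_{k+1,i}^2\Bigm|\cF_k\Bigr]-\sum_iV_{k,i}^2\le-2\Bigl(\frac1\lambda-\frac1s\Bigr)|V_k|+C\le-2s^{-\alpha_0-1}|V_k|+C .
\]
The right side is at most $-1$ if $|V_k|>x$, and at most $C$ otherwise. Sum up to the minimum of $\nu$ and a fixed index, and let that index tend to infinity. The expected number of $k\le\nu$ with $|V_k|>x$ is then at most $|v|^2+Cs^C$. Hence $\E\nu\le s^C+|v|^2$, with a larger $C$. \qed

\end{document}
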